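\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\up}{\mathsf u}
\newcommand{\dn}{\mathsf d}
\newcommand{\kk}{\mathbf k}

\begin{document}
\title{From up--down chains on the Gelfand--Tsetlin graph to
non-colliding Jacobi processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorin proved that the up--down chains attached to the degenerate
$zw$--measures converge to a stationary Markov process, the
non-colliding Jacobi process, and found its transition density.

We give a short elementary proof of this theorem for the full range of
parameters. It rests on one Taylor expansion in one variable and a
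telescoping sum. For polynomial observables it also gives the rate of
convergence $O(1/N)$.
\end{abstract}

\section*{Introduction}

Harmonic analysis on the infinite-dimensional unitary group produces
probability measures on the levels of the Gelfand--Tsetlin graph,
depending on parameters $z,w,z',w'$ \cite{O1}. For integer $z$ and $w$,
the measure on level $N$ describes $p=z+w$ particles on a lattice
segment. A step up the graph followed by a step down makes these
particles into a stationary Markov chain. Gorin
\cite[Theorem 5.1]{G} showed that the rescaled chains converge as
$N\to\infty$ to a Markov process whose transition density is expressed
through a determinant of Jacobi heat kernels.

His proof, the only one known to us, writes the multi-step transition
probabilities as minors of a matrix, diagonalizes that matrix by means
of identities for Hahn polynomials, and passes to the limit in the
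spectral sum. The last step requires the asymptotics of the weights and
norms, the limit from Hahn to Jacobi polynomials, and a bound on the
tail of the sum that is uniform in $N$.

We look only at a single step of the chain. After conjugation by the
Vandermonde determinant, it becomes a product of one-particle difference
operators. Taylor's formula then shows that the multivariate Jacobi
polynomials are eigenfunctions of the chain up to an error $O(N^{-3})$.
Summing this error over $tN^2$ steps gives the limit dynamics, and
averaging it against the stationary measure gives the limit of that
measure. Hahn polynomials, asymptotics of the Gamma function and uniform
tail bounds are not needed, and no normalization constant is computed.

The idea of studying up--down chains through their action on polynomials
is due to Borodin and Olshanski \cite{BO1}. They applied it to the Young
graph and to the Pascal triangle; the latter corresponds to $p=1$ (see
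also Petrov \cite{P}). To use their general scheme for $p>1$ one would
still need the computations of our Sections 2 and 3 and the
identification of the density. In addition, the scheme relies on the
Hille--Yosida theorem and on Kurtz's approximation theorem, and it takes
the convergence of the stationary measures as a hypothesis. Here
Proposition \ref{prop_limit} replaces these three inputs. F\'eray and
Rivera-Lopez \cite{FR} developed another general scheme, in which the
convergence of the stationary measures is also deduced from the
dynamics. It starts from commutation or intertwining relations between
different levels, which we do not use. Intertwining also leads to the
multivariate Jacobi operator from a different, continuous-time dynamics
on the Gelfand--Tsetlin graph \cite{BO2,O2}.

Several smaller ingredients are known as well, and we reprove them. The
one-step probabilities \eqref{eq_kernels} are computed as in
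\cite[Section 3]{G}, with the constants dropped, and the integration in
Lemma \ref{lemma_kernel} is that of \cite[Theorem 6.1]{G}. The removal
of collisions by skew-symmetry is the mechanism behind the
Karlin--McGregor formula \cite{KM}. The telescoping sum is a standard
device in the approximation of semigroups; cf.\ \cite{T}.

Section 1 defines the chains. Section 2 puts the transition operator in
product form, and Section 3 finds its approximate eigenfunctions.
Gorin's theorem is stated and proved in Section 4 (see Theorem
\ref{theorem_main}). The Appendix proves the two facts about Jacobi
polynomials that we need.

\section{Up--down chains on the Gelfand--Tsetlin graph}

The $N$th level $\mathbb{GT}_N$ of the \emph{Gelfand--Tsetlin graph} is
the set of integer vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$.
For $\mu\in\mathbb{GT}_{N+1}$, the notation $\lambda\prec\mu$ means that
$\mu_i\ge\lambda_i\ge\mu_{i+1}$ for all $i$. The number of paths
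$\emptyset\prec\dots\prec\lambda$ is given by Weyl's formula
$$
 \Dim(\lambda)=\prod_{1\le i<j\le N}\frac{\ell_i-\ell_j}{j-i},
 \qquad \ell_i=\lambda_i-i+N.
$$

Fix an integer $p\ge1$ and real numbers $z'>p-1$, $w'>-1$. As in
\cite{G}, we take $z=p$ and $w=0$; other integer values reduce to these
by a shift. Throughout the paper
$$
 a=w'+1>0,\qquad b=z'-p+1>0,\qquad n=N+p-1 .
$$
The \emph{$zw$--measure} $M_N$ is the probability measure on
$\{\lambda:p\ge\lambda_1\ge\dots\ge\lambda_N\ge0\}$ given by
\begin{equation}\label{eq_measure}
 M_N(\lambda)\propto\Dim^2(\lambda)
 \prod_{i=1}^N\frac1{g_N(\ell_i)\,h_N(\ell_i)},
\end{equation}
where
$$
 g_N(x)=x!\,(n-x)!,\qquad h_N(x)=\Gamma(a+x)\,\Gamma(b+n-x).
$$
The sign $\propto$ means equality up to a positive factor that depends
only on $N$ and the parameters.

For $\lambda\prec\mu$ in the supports of $M_N$ and $M_{N+1}$ put
$$
 p^\downarrow(\lambda\mid\mu)=\frac{\Dim(\lambda)}{\Dim(\mu)},\qquad
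 p^\uparrow(\mu\mid\lambda)=
 \frac{M_{N+1}(\mu)/\Dim(\mu)}{M_N(\lambda)/\Dim(\lambda)},
$$
and let both be zero for other pairs. These kernels are stochastic: for
$p^\downarrow$ by the definition of $\Dim$, and for $p^\uparrow$ by
\cite{O1} (or by the Remark in Section 2). Hence $p^\uparrow$ takes
$M_N$ to $M_{N+1}$, and $p^\downarrow$ takes it back. The
\emph{up--down chain} starts from $M_N$, and each of its steps is a
$p^\uparrow$--step followed by a $p^\downarrow$--step. It is stationary.

We encode $\lambda$ by the configuration
$$
 X(\lambda)=(x_1<\dots<x_p)=
 \{0,1,\dots,n\}\setminus\{\ell_1,\dots,\ell_N\}.
$$
This identifies the support of $M_N$ with the set $\mathcal X_N$ of
$p$--element subsets of $\{0,\dots,n\}$. If $\lambda'_j$ are the column
lengths of the Young diagram $\lambda$, then $x_j=N+j-1-\lambda'_j$
\cite[I.(1.7)]{Mac}. The relation $\lambda\prec\mu$ says that every
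column grows by $0$ or $1$. So for $X=X(\lambda)$ and $Y=X(\mu)$,
\begin{equation}\label{eq_interlace}
 \lambda\prec\mu\quad\Longleftrightarrow\quad
 y_j-x_j\in\{0,1\}\ \text{ for all }j.
\end{equation}

Let $U^N(m)$, $m=0,1,\dots$, be the up--down chain viewed on
$\mathcal X_N$. We study the process
$$
 J^N(t)=\frac1n\,U^N\bigl(\lfloor tN^2\rfloor\bigr),\qquad t\ge0.
$$
It lives on the finite subset $\W_N=\frac1n\mathcal X_N$ of the simplex
$$
 \W=\{0\le x_1\le\dots\le x_p\le1\}.
$$

\section{Product form of the transition operator}

Let $V(X)=\prod_{i<j}(x_j-x_i)$, and let $\Sym$ be the algebra of real
symmetric polynomials in $x_1,\dots,x_p$. Multiplication by $V$ is a
bijection from $\Sym$ onto the skew-symmetric polynomials. If $A$ is an
operator on polynomials in one variable, then $A^{\otimes p}$ denotes
$A$ applied in each of the $p$ variables; it preserves skew-symmetry.

Define two one-particle operators by
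\begin{align*}
 (\up f)(x)&=(a+x)\,f(x+1)+(b+n-x)\,f(x),\\
 (\dn f)(y)&=y\,f(y-1)+(n+1-y)\,f(y).
\end{align*}
We write $\up(x,y)$ for the coefficient of $f(y)$ in $(\up f)(x)$, and
$\dn(y,x)$ for the coefficient of $f(x)$ in $(\dn f)(y)$.

\begin{proposition}\label{prop_product}
For $F\in\Sym$ and $X\in\mathcal X_N$,
$$
 \E\bigl[F(U^N(1))\mid U^N(0)=X\bigr]\propto
 \frac{(\up\dn)^{\otimes p}(VF)(X)}{V(X)} .
$$
\end{proposition}

\begin{proof}
Let $X=X(\lambda)$, let $L=\{\ell_1,\dots,\ell_N\}$ be its complement,
and put $\Pi=\prod_{x\in X,\,\ell\in L}|x-\ell|$. Note that $g_N(x)$ is
the product of the distances from $x$ to the other points of
$\{0,\dots,n\}$. Listing sets in increasing order, we get
$$
 V(\{0,\dots,n\})=V(L)\,V(X)\,\Pi,\qquad
 \prod_i g_N(x_i)=V(X)^2\,\Pi .
$$
Also, the product of $g_Nh_N$ over $L\cup X$ does not depend on
$\lambda$. Weyl's formula and \eqref{eq_measure} therefore give
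$$
 \Dim(\lambda)\propto V(L)\propto\frac{V(X)}{\prod_i g_N(x_i)},\qquad
 \frac{M_N(\lambda)}{\Dim(\lambda)}\propto V(X)\prod_i h_N(x_i).
$$
For $y-x\in\{0,1\}$ we have $h_{N+1}(y)/h_N(x)=\up(x,y)$ and
$g_{N+1}(y)/g_N(x)=\dn(y,x)$. In view of \eqref{eq_interlace}, for all
$X\in\mathcal X_N$ and $Y\in\mathcal X_{N+1}$,
\begin{equation}\label{eq_kernels}
\begin{split}
 p^\uparrow(Y\mid X)&\propto\frac{V(Y)}{V(X)}\prod_i\up(x_i,y_i),\\
 p^\downarrow(X\mid Y)&\propto\frac{V(X)}{V(Y)}\prod_i\dn(y_i,x_i).
\end{split}
\end{equation}

We claim that for every skew-symmetric polynomial $G$,
\begin{equation}\label{eq_operators}
\begin{split}
 \sum_{Y\in\mathcal X_{N+1}}p^\uparrow(Y\mid X)\frac{G(Y)}{V(Y)}
 &\propto\frac{\up^{\otimes p}G(X)}{V(X)},\\
 \sum_{X\in\mathcal X_N}p^\downarrow(X\mid Y)\frac{G(X)}{V(X)}
 &\propto\frac{\dn^{\otimes p}G(Y)}{V(Y)}.
\end{split}
\end{equation}
Each right-hand side is a sum over all $2^p$ moves of the particles. By
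\eqref{eq_kernels}, the left-hand side is the same sum without the moves
in which two particles collide or a particle leaves the allowed segment.
A collision makes $G$ vanish. Leaving the segment is possible only in
the down step, and it carries a factor $\dn(0,-1)=0$ or
$\dn(n+1,n+1)=0$. This proves \eqref{eq_operators}. Now apply its second
line to $G=VF$ and its first line to $G=\dn^{\otimes p}(VF)$.
\end{proof}

{\bf Remark.} The derivation of \eqref{eq_operators} did not use that
$p^\uparrow$ is stochastic, and it yields this fact. Since $\up$ does
not raise degrees, $\up^{\otimes p}V$ is a multiple of $V$. Hence
$\sum_Yp^\uparrow(Y\mid X)$ does not depend on $X$. Its average against
$M_N$ is the total mass of $M_{N+1}$, which is $1$.

\section{Approximate eigenfunctions}

Let $q_0,q_1,\dots$ be the orthonormal \emph{Jacobi polynomials} for the
weight
$$
 \omega(x)=x^{a-1}(1-x)^{b-1}=x^{w'}(1-x)^{z'-p},\qquad 0<x<1.
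$$
By Lemma \ref{lemma_jacobi}, they satisfy $Dq_k=-K(k)q_k$, where
$$
 D=x(1-x)\frac{d^2}{dx^2}+\bigl(a(1-x)-bx\bigr)\frac d{dx}
$$
and
$$
 K(k)=k(k+a+b-1)=k(k+w'+z'+1-p).
$$
Put $\bar K=K(0)+\dots+K(p-1)$. For integers
$\kk=(0\le k_1<\dots<k_p)$ set
$$
 \Phi_\kk(X)=\frac{\det[q_{k_i}(x_j)]_{i,j=1}^p}{V(X)},\qquad
 \theta_\kk=\sum_{i=1}^pK(k_i)-\bar K .
$$
The numerators form a basis of the skew-symmetric polynomials, so the
$\Phi_\kk$ form a basis of $\Sym$. For $\delta=(0,1,\dots,p-1)$, the
polynomial $\Phi_\delta$ is a non-zero constant and $\theta_\delta=0$.
All other $\theta_\kk$ are positive, because $K(k+1)-K(k)=2k+a+b>0$.

Let $T_N$ be the one-step transition operator of the chain $U^N/n$. It
is a contraction in the norm $\|f\|_N=\max_{\W_N}|f|$.

\begin{proposition}\label{prop_eigen}
For every fixed $\kk$,
$$
 \bigl\|T_N\Phi_\kk-(1-\theta_\kk N^{-2})\,\Phi_\kk\bigr\|_N=O(N^{-3}).
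$$
\end{proposition}

\begin{proof}
In this proof $O(N^{-s})$ denotes a polynomial whose degree is bounded
in $N$ and whose coefficients are $O(N^{-s})$. Its values are then
$O(N^{-s})$ uniformly on $\W$.

By the definition of $\up$ and $\dn$,
\begin{multline*}
 (\up\dn f)(x)=(n+1)(n+a+b)f(x)+(a+x)(n-x)\bigl[f(x+1)-f(x)\bigr]\\
 +x(b+n-x)\bigl[f(x-1)-f(x)\bigr].
\end{multline*}
Rescale the variable by $n$. Proposition \ref{prop_product} becomes
$$
 T_Nf=c_N\,\frac{R_N^{\otimes p}(Vf)}{V}\quad\text{on }\W_N,\qquad
 R_N=1+\frac{D_N}{(n+1)(n+a+b)},
$$
where $f\in\Sym$, the constant $c_N$ does not depend on $f$, and
\begin{multline*}
 (D_Nq)(x)=x(1-x)\,n^2
 \bigl[q(x+\tfrac1n)-2q(x)+q(x-\tfrac1n)\bigr]\\
 +a(1-x)\,n\bigl[q(x+\tfrac1n)-q(x)\bigr]
 -bx\,n\bigl[q(x)-q(x-\tfrac1n)\bigr].
\end{multline*}
Taylor's formula gives $D_Nq=Dq+O(N^{-1})$ for each polynomial $q$.
Hence $R_Nq_k=(1-K(k)N^{-2})\,q_k+O(N^{-3})$, and
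\begin{align*}
 R_N^{\otimes p}(V\Phi_\kk)&=\det[(R_Nq_{k_i})(x_j)]\\
 &=\bigl(1-(\bar K+\theta_\kk)N^{-2}\bigr)V\Phi_\kk+O(N^{-3}).
\end{align*}
The remainder is skew-symmetric, since the other terms are. It stays
$O(N^{-3})$ after division by $V$, because this division is a fixed
linear map on the finite-dimensional space of skew-symmetric polynomials
of bounded degree. Thus, on $\W_N$,
$$
 T_N\Phi_\kk=c_N\Bigl[\bigl(1-(\bar K+\theta_\kk)N^{-2}\bigr)\Phi_\kk
 +O(N^{-3})\Bigr].
$$
Since $T_N1=1$, the case $\kk=\delta$ shows that
$c_N=1+\bar KN^{-2}+O(N^{-3})$. Substituting this back proves the claim.
\end{proof}

\section{Limit process}

Let $\W^\circ$ be the interior of $\W$. The functions
$\varphi_k=q_k\sqrt\omega$ are orthonormal in $L_2([0,1],dx)$. For $t>0$
and $x,y\in(0,1)$ put
$$
 \mathcal J^t(x,y)=\sum_{k=0}^\infty
 e^{-tK(k)}\varphi_k(x)\varphi_k(y).
$$
By Lemma \ref{lemma_jacobi}, this series converges locally uniformly,
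and for fixed $x$ it converges in $L_2([0,1],dy)$.

\begin{theorem}[Gorin]\label{theorem_main}
There is a stationary Markov process $J(t)$ on $\W^\circ$ whose
one-dimensional distributions have the density
$$
 \rho(X)=B\,V(X)^2\prod_{i=1}^p\omega(x_i),
$$
$B$ being the normalization constant, and whose transition density is
$$
 \mathcal P^t(Y\mid X)=\frac{\sqrt{\rho(Y)}}{\sqrt{\rho(X)}}\;
 e^{t\bar K}\det[\mathcal J^t(x_i,y_j)]_{i,j=1}^p .
$$
As $N\to\infty$, every finite-dimensional distribution of $J^N$
converges weakly to that of $J$.
\end{theorem}

For $t\ge0$ define a linear operator $P_t$ on $\Sym$ by
$P_t\Phi_\kk=e^{-t\theta_\kk}\Phi_\kk$. We first show that
$\mathcal P^t$ is the kernel of $P_t$, and then that $P_t$ is the limit
of the powers of $T_N$.

\begin{lemma}\label{lemma_kernel}
For $t>0$ and $X\in\W^\circ$, the function $\mathcal P^t(\cdot\mid X)$
is integrable and
$$
 \int_\W f(Y)\,\mathcal P^t(Y\mid X)\,dY=(P_tf)(X),\qquad f\in\Sym .
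$$
Moreover, $\int_\W\Phi_\kk\,\rho\,dX=0$ for $\kk\ne\delta$.
\end{lemma}

\begin{proof}
The function $\mathcal P^t(\cdot\mid X)$ is a product of two
square-integrable functions, so it is integrable. For
$f_i,g_i\in L_2[0,1]$, expansion of the determinants gives Andr\'eief's
identity
$$
 \int_\W\det[f_i(y_j)]\,\det[g_i(y_j)]\,dY
 =\det\Bigl[\int_0^1f_i\,g_j\,dy\Bigr].
$$
We have $\sqrt{\rho(Y)}\,\Phi_\kk(Y)=\sqrt B\det[\varphi_{k_i}(y_j)]$
and
$$
 \int_0^1\mathcal J^t(x,y)\varphi_k(y)\,dy=e^{-tK(k)}\varphi_k(x).
$$
Therefore
$$
 \int_\W\det[\mathcal J^t(x_i,y_j)]\sqrt{\rho(Y)}\,\Phi_\kk(Y)\,dY
 =e^{-t(\bar K+\theta_\kk)}\sqrt{\rho(X)}\,\Phi_\kk(X),
$$
which is the required formula for $f=\Phi_\kk$. By the same identity,
$\int_\W\Phi_\kk\Phi_\delta\,\rho\,dX
=B\det[\int_0^1\varphi_{k_i}\varphi_{j-1}\,dx]$. If $\kk\ne\delta$, then
$k_p\ge p$ and the last row of this matrix is zero.
\end{proof}

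\begin{proposition}\label{prop_limit}
Fix $f\in\Sym$ and $t\ge0$, and let $m=tN^2+O(1)$ be non-negative
integers. Then
\begin{gather}
 \|T_N^mf-P_tf\|_N=O(N^{-1}),\label{eq_dynamic}\\
 \E f(J^N(t))=\int_\W f\rho\,dX+O(N^{-1}).\label{eq_static}
\end{gather}
\end{proposition}

\begin{proof}
Both claims are linear in $f$ and trivial for constants, so let
$f=\Phi_\kk$ with $\kk\ne\delta$. Put $r=1-\theta_\kk N^{-2}$ and
$\varepsilon=T_Nf-rf$. Then $0\le r\le1$ for large $N$, and
$\|\varepsilon\|_N=O(N^{-3})$ by Proposition \ref{prop_eigen}. Hence
$$
 \|T_N^mf-r^mf\|_N
 =\Bigl\|\sum_{i=0}^{m-1}r^{m-1-i}\,T_N^i\varepsilon\Bigr\|_N
 \le m\|\varepsilon\|_N=O(N^{-1}).
$$
Since $r^m=e^{-t\theta_\kk}+O(N^{-2})$, this proves \eqref{eq_dynamic}.

By stationarity, $T_Nf$ and $f$ have the same mean. Thus
$$
 \theta_\kk N^{-2}\,\E f(J^N(t))=\E\,\varepsilon(J^N(t))=O(N^{-3}).
$$
Since $\theta_\kk>0$ and $\int_\W f\rho\,dX=0$, this proves
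\eqref{eq_static}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Symmetric polynomials separate the points of the compact set $\W$, so
$\Sym$ is dense in $C(\W)$ by the Stone--Weierstrass theorem.

\emph{Existence.} Fix $t>0$ and $X\in\W^\circ$, and choose $X_N\in\W_N$
with $X_N\to X$. If $f\in\Sym$ is non-negative on $\W$, then Lemma
\ref{lemma_kernel} and \eqref{eq_dynamic} give
$$
 \int_\W f(Y)\,\mathcal P^t(Y\mid X)\,dY
 =\lim_{N\to\infty}\bigl(T_N^{\lfloor tN^2\rfloor}f\bigr)(X_N)\ge0 .
$$
Every non-negative continuous function on $\W$ is a uniform limit of
such $f$, so the continuous kernel $\mathcal P^t$ is non-negative. Next,
the identities
$$
 P_t1=1,\qquad P_sP_tf=P_{s+t}f,\qquad
 \int_\W(P_tf)\,\rho\,dX=\int_\W f\rho\,dX
$$
hold for $f=\Phi_\kk$, and hence on $\Sym$. A finite measure on $\W$ is
determined by its values on $\Sym$. So the kernels
$\mathcal P^t(Y\mid X)\,dY$ have mass one, satisfy the
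Chapman--Kolmogorov equation, and preserve $\rho(X)\,dX$. Kolmogorov's
extension theorem now provides the process $J$.

\emph{Convergence.} Let $0\le t_1<\dots<t_l$ and
$f_1,\dots,f_l\in\Sym$. We show by induction on $l$ that
\begin{equation}\label{eq_moments}
 \E\prod_{i=1}^lf_i(J^N(t_i))=\E\prod_{i=1}^lf_i(J(t_i))+O(N^{-1}).
\end{equation}
For $l=1$ this is \eqref{eq_static}. For $l>1$ put $t=t_l-t_{l-1}$ and
$m=\lfloor t_lN^2\rfloor-\lfloor t_{l-1}N^2\rfloor$. By the Markov
property, the last factor may be replaced by $(P_tf_l)(J(t_{l-1}))$ on
the right and by $(T_N^mf_l)(J^N(t_{l-1}))$ on the left. By
\eqref{eq_dynamic}, changing $T_N^mf_l$ to $P_tf_l$ costs $O(N^{-1})$.
What remains is \eqref{eq_moments} for the $l-1$ symmetric polynomials
$f_1,\dots,f_{l-2},\,f_{l-1}\cdot P_tf_l$.

The products $f_1(X^1)\cdots f_l(X^l)$ span a dense subspace of
$C(\W^l)$, so \eqref{eq_moments} implies weak convergence.
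\end{proof}

{\bf Remark.} The two proofs have different by-products. The estimates
in \cite{G} also give pointwise convergence of the rescaled
probabilities to the densities; this is not part of the theorem, and we
do not reprove it. Our argument gives the rate in \eqref{eq_moments} and
the bound \eqref{eq_dynamic}, which is uniform over all initial
configurations.

\section{Appendix. Two facts about Jacobi polynomials}

Both facts are classical.

\begin{lemma}\label{lemma_jacobi}
We have $Dq_k=-K(k)q_k$. For every closed interval $I\subset(0,1)$ of
positive length, $\max_I|q_k|=O(k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $\omega\,Df=(x^a(1-x)^bf')'$ and $a,b>0$, integration by parts
gives, for polynomials $f$ and $g$,
\begin{equation}\label{eq_parts}
 \int_0^1(Df)\,g\,\omega\,dx=-\int_0^1x^a(1-x)^bf'g'\,dx .
\end{equation}
So $D$ is symmetric with respect to $\omega$. Also $Dx^k=-K(k)x^k$ plus
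terms of lower degree. Thus $Dq_k+K(k)q_k$ has degree less than $k$ and
is orthogonal to all polynomials of degree less than $k$. Hence it is
zero.

The weights $\omega$ and $x^a(1-x)^b$ are bounded away from zero on $I$.
The normalization of $q_k$ gives $\int_Iq_k^2\,dx=O(1)$, and
\eqref{eq_parts} with $f=g=q_k$ gives
$\int_I(q_k')^2dx=O(K(k))=O(k^2)$. By the Cauchy--Schwarz inequality,
$\max_I|q_k|\le\min_I|q_k|+\int_I|q_k'|\,dx=O(k)$.
\end{proof}

\begin{thebibliography}{BO2}

\bibitem[BO1]{BO1} A.~Borodin, G.~Olshanski, Infinite-dimensional
diffusions as limits of random walks on partitions. Probab. Theory
Related Fields 144 (2009), 281--318. arXiv:0706.1034.

\bibitem[BO2]{BO2} A.~Borodin, G.~Olshanski, Markov processes on the
path space of the Gelfand--Tsetlin graph and on its boundary. J. Funct.
Anal. 263 (2012), 248--303. arXiv:1009.2029.

\bibitem[FR]{FR} V.~F\'eray, K.~Rivera-Lopez, Up-down chains and scaling
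limits: application to permuton- and graphon-valued diffusions.
arXiv:2512.20338.

\bibitem[G]{G} V.~Gorin, Non-colliding Jacobi processes as limits of
Markov chains on the Gelfand--Tsetlin graph. J. Math. Sci. (N.Y.) 158
(2009), 819--837. arXiv:0812.3146.

\bibitem[KM]{KM} S.~Karlin, J.~McGregor, Coincidence probabilities.
Pacific J. Math. 9 (1959), 1141--1164.

\bibitem[Mac]{Mac} I.~G.~Macdonald, Symmetric Functions and Hall
Polynomials, 2nd ed. Oxford University Press, 1995.

\bibitem[O1]{O1} G.~Olshanski, The problem of harmonic analysis on the
infinite-dimensional unitary group. J. Funct. Anal. 205 (2003),
464--524.

\bibitem[O2]{O2} G.~Olshanski, The representation ring of the unitary
groups and Markov processes of algebraic origin. arXiv:1504.01646.

\bibitem[P]{P} L.~Petrov, $\mathfrak{sl}(2)$ operators and Markov
processes on branching graphs. arXiv:1111.3399.

\bibitem[T]{T} H.~F.~Trotter, Approximation of semi-groups of operators.
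Pacific J. Math. 8 (1958), 887--919.

\end{thebibliography}
\end{document}
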